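\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}

\title{On sumsets and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the polynomial Bogolyubov conjecture. We show that if $A\subset\F_p^n$ has density $\alpha$,
then $A+A+A$ contains the support of a nonzero polynomial of degree at most
$1.45\,(p-1)\log_2(1/\alpha)$. This is the conjecture with the indicator function of a subspace replaced
by a polynomial of the same degree. We treat every number of summands, and for $p=2$ and at least three
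summands our constants are asymptotically optimal. We also show that the conjecture is out of reach of
the usual density increment strategy: for every $k$ there are sets which have no density increment
at a prescribed exponential rate, but whose $k$-fold sumset has arbitrarily small density.
The conjecture itself remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a subset of $\F_p^n$, with $p$ prime, and suppose that
$$|A+A|\leq K|A|.$$
Such a set ought to resemble a subspace, with losses polynomial in $K$. One form of this principle, the
polynomial Freiman--Ruzsa conjecture of Marton, is now a theorem of Gowers, Green, Manners and Tao
\cite{GGMT1}, \cite{GGMT2}.

\begin{theorem}\label{PFR}
For each prime $p$ there is a constant $C_p$ such that every nonempty $A\subset\F_p^n$ with
$|A+A|\leq K|A|$ is covered by at most $(2K)^{C_p}$ cosets of a subspace of cardinality at most $|A|$.
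\end{theorem}

Before this was known, Katz and Koester \cite{KK} proposed to recover the subspace from sumsets. In their
model example it is visible in $A[t]+A[t]$, where $A[t]=A\cap(A+t)$. Theorem \ref{PFR} does not say that the
subspace can be seen inside a sumset of bounded length. That is the content of the following conjecture,
in which $kA$ denotes the $k$-fold sumset.

\begin{conjecture}[Polynomial Bogolyubov]\label{PB}
For each prime $p$ there are constants $k$ and $C$ such that, whenever $A\subset\F_p^n$ has density
$\alpha>0$, the set $kA$ contains an affine subspace of codimension at most $C\log(2/\alpha)$.
\end{conjecture}

Take $p=2$ and write $L=\log(2/\alpha)$. Using the almost-periodicity of Croot and Sisask \cite{CS},
Sanders \cite{S} found a subspace of codimension $O(L^4)$ in $4A$. Fei \cite{Fei} and Hosseini, Kelley and
Lovett \cite{HKL} improved this to $O(L^3)$. The bound $O(L^2)$ was obtained for $8A$ in \cite{HKL}, and for
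$12A$ by Polcyn, Reiher and Schoen \cite{PRS}. These arguments produce a probability measure on a sumset
which is almost invariant under a subspace, or which passes a prescribed test of invariance. It is shown in
\cite{HKL} that almost-invariance of the $k$-fold convolution in total variation can require codimension of
order $L^{k/(k-1)}$.

We count representations modulo $p$ instead. A subspace of codimension $r$ is the support of a polynomial of
degree $(p-1)r$. We show that $A+A+A$ always contains the support of a nonzero polynomial of this degree with
$$r\leq \frac{\log(1/\alpha)}{\log\frac{1+\sqrt5}{2}}\leq 1.45\log_2(1/\alpha).$$
More is true. In every degree, $A+A+A$ supports at least as many linearly independent polynomials as a
subspace of codimension $r$ does. It follows that $A+A+A$ has a nonempty subset which has density at least
$p^{-r}$ on \emph{every} affine subspace that it meets. It also follows that either $4A=\F_p^n$, or $A$ lies in a
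hypersurface of degree at most $(p-1)r$. For two summands we obtain $r\leq\sqrt{2n\log(1/\alpha)}$, and Hamming
balls show that a dependence of this kind on $n$ is needed.

The proof attaches to $A$ the set of leading exponents of the functions supported on $A$. This is a
downset of cardinality $|A|$, and it behaves well under addition. The ingredients have a history. Leading
monomials of finite point sets are a standard tool, see for instance \cite{ARS}. Group algebras in
characteristic $p$ were applied to sumset problems by Petrov \cite{P}, and leading terms in the shift
operators were used by Luo \cite{L}. Green and Tao \cite{GT} combined compressions with a bound for
$3$-wise intersecting families, going back to Frankl \cite{Fr}, to show that a threefold sumset in $\F_2^n$
is close to every point in the Hamming metric. Our Lemma \ref{Cover} extends that bound to all $p$. What we
add is that leading exponents, unlike compressions, give back a function of low degree supported on the
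original sumset.

Our second result explains why a counting argument is unlikely to replace this algebraic one. The natural plan
for Conjecture \ref{PB} is to pass to an affine subspace $W$ which maximizes the density of $A$ times
$p^{-\epsilon\codim W}$. Such a subspace has codimension at most $\epsilon^{-1}\log_p(1/\alpha)$, and one
hopes that a bounded sumset then fills the corresponding coset. We show that this hope is false for every
number of summands and every $\epsilon>0$. The construction iterates the tribes of Ben-Or and Linial
\cite{BL}, and it is in the spirit of the spread intersecting families of Alweiss, Lovett, Wu and Zhang
\cite{ALWZ}.

We should say plainly where we fall short. The support of a polynomial of low degree need not contain a
subspace of small codimension, as a quadric of high rank shows. So we do not prove Conjecture \ref{PB}.
We only reduce it to a statement about polynomials vanishing on a sumset (Corollary \ref{Hit}). The method
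also needs finite characteristic. It says nothing about the polynomial Freiman--Ruzsa conjecture over the
integers, for which see Raghavan \cite{R}.

\section{Preliminary Lemmas}

Throughout, $G=\F_p^n$, logarithms without a subscript are natural, and
$$Q=\{0,1,\dots,p-1\}^n.$$
For $u\in \mathbb{Z}^n$ we write $|u|=u_1+\dots+u_n$. A subset of $Q$ is a \emph{downset} if it is closed under
decreasing a positive coordinate by one.

All functions on $G$ take values in $\F_p$. Each is given by a unique polynomial of degree at most $p-1$ in
each variable, and its degree is the total degree of that polynomial. The degree is unchanged by invertible
affine changes of variables, so it makes sense for functions on an affine subspace. It does not increase
under restriction. We define
$$(f*g)(x)=\sum_{z\in G}f(z)g(x-z),$$
and note that $\supp(f*g)\subset \supp f+\supp g$.

\vskip.125in

We begin with a basis adapted both to convolution and to degree. Let $\delta_a$ be the indicator function of
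the point $a$, let $e_1,\dots,e_n$ be the standard basis, and put $y_i=\delta_{e_i}-\delta_0$. For a vector
$u$ of nonnegative integers let
$$b_u=y_1^{*u_1}*\dots*y_n^{*u_n},$$
so that $b_0=\delta_0$ and $b_u*b_v=b_{u+v}$.

\begin{lemma}\label{Basis}
We have $b_u=0$ for $u\notin Q$, and the functions $b_u$ with $u\in Q$ form a basis of the functions on $G$.
If $f=\sum_{u\in Q}c_ub_u$ is nonzero, then
\begin{equation}\label{E:deg}
\deg f=(p-1)n-\min\{|u|:c_u\neq0\}.
\end{equation}
Moreover, the pointwise product of $b_u$ with the coordinate function $x_i$ is
\begin{equation}\label{E:der}
x_i\,b_u=u_i\,(b_{u-e_i}+b_u),
\end{equation}
where the right side is zero if $u_i=0$.
\end{lemma}

\noindent{\it Proof.}
In characteristic $p$ we have $y_i^{*p}=\delta_{pe_i}-\delta_0=0$, which gives the first claim.

Next, $\delta_0=\prod_i(1-x_i^{p-1})$, and convolution with $y_i$ sends $f(x)$ to $f(x-e_i)-f(x)$. This
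operation lowers the degree of a polynomial in $x_i$ by exactly one, provided that the degree lies between
$1$ and $p-1$. So for $u\in Q$ the function $b_u$ is a product over $i$ of polynomials in $x_i$ of degree exactly
$p-1-u_i$. Its homogeneous part of top degree is a nonzero multiple of $\prod_i x_i^{p-1-u_i}$. These
monomials are distinct, so the $p^n$ functions $b_u$ form a basis and \eqref{E:deg} holds.

Finally, writing $x_i=z_i+(x_i-z_i)$ in the definition of convolution gives
$$x_i\,(f*g)=(x_if)*g+f*(x_ig).$$
We have $x_iy_i=\delta_{e_i}=\delta_0+y_i$, while $x_i\delta_0=0$ and $x_iy_j=0$ for $j\neq i$.
Now \eqref{E:der} follows from the product rule.
\qed

\vskip.125in

Order $\mathbb{Z}^n$ first by $|u|$, breaking ties lexicographically. This is a total order, and $u<v$ implies
$u+w<v+w$. For a nonzero function $f=\sum c_ub_u$, let $\ell(f)$ be the least $u$ with $c_u\neq0$. For
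$A\subset G$ we define
$$D(A)=\{\ell(f): f\neq 0,\ \supp f\subset A\}.$$

\begin{lemma}\label{Lead}
Let $A,B\subset G$.
\begin{enumerate}
\item[(a)] $|D(A)|=|A|$.
\item[(b)] The space of functions of degree at most $m$ supported on $A$ has dimension
$$|\{u\in D(A): |u|\geq (p-1)n-m\}|.$$
\item[(c)] $D(A)$ is a downset.
\item[(d)] If $u\in D(A)$, $v\in D(B)$ and $u+v\in Q$, then $u+v\in D(A+B)$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
The functions supported on $A$ form a space of dimension $|A|$. By Gaussian elimination it has a basis on which
$\ell$ takes distinct values. The value of $\ell$ on a nonzero combination of these basis elements is the least
of its values on the elements that occur. This gives (a). By \eqref{E:deg} we have
$\deg f=(p-1)n-|\ell(f)|$, and (b) follows as well.

For (c), let $f=\sum_w c_wb_w$ be supported on $A$, with $\ell(f)=u$ and $u_i\geq1$. Then $x_if$ is supported
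on $A$, and by \eqref{E:der}
$$x_if=\sum_{w\geq u}c_ww_i\,(b_{w-e_i}+b_w).$$
The term $b_{u-e_i}$ has coefficient $c_uu_i$, which is nonzero because $1\leq u_i\leq p-1$. Every other index
in the sum is larger than $u-e_i$. Hence $\ell(x_if)=u-e_i$.

For (d), take $f=\sum c_wb_w$ supported on $A$ and $g=\sum c'_wb_w$ supported on $B$, with $\ell(f)=u$ and
$\ell(g)=v$. Then $f*g$ is supported on $A+B$, and
$$f*g=\sum_{w\geq u}\ \sum_{w'\geq v}c_wc'_{w'}\,b_{w+w'}.$$
We have $w+w'>u+v$ unless $w=u$ and $w'=v$. Since $u+v\in Q$, we conclude that $f*g\neq 0$ and $\ell(f*g)=u+v$.
\qed

\vskip.125in

We now turn to sums of downsets. For $k\geq3$, the strictly convex function $x^k-2x+1$ is positive at $0$,
vanishes at $1$, and has positive derivative at $1$. So it has exactly one root $\rho_k$ in $(0,1)$, and
\begin{equation}\label{E:rho}
x^k\leq 2x-1\quad\text{for }\rho_k\leq x\leq1,\qquad\qquad k\rho_k^{k-1}<2.
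\end{equation}
We have $\rho_3=\frac{\sqrt5-1}{2}$, and $\rho_k$ decreases to $\frac12$ as $k\to\infty$.

\begin{lemma}\label{One}
Let $k\geq3$, and let $g_1,\dots,g_k:\{0,\dots,p-1\}\to[0,1]$ satisfy $g_i(0)=1$. Let $m_i$ be the average of
$g_i$, and suppose that $m_1\cdots m_k>\rho_k^k$. Then there are $a_1,\dots,a_k\in\{0,\dots,p-1\}$ with
$$a_1+\dots+a_k=p-1\qquad\text{and}\qquad g_1(a_1)\cdots g_k(a_k)\geq m_1\cdots m_k.$$
\end{lemma}

\noindent{\it Proof.}
Choose an ordered pair $(i,j)$ of distinct indices and an element $a\in\{0,\dots,p-1\}$, uniformly and
independently. Put $a_i=a$ and $a_j=p-1-a$, and let the remaining $a_l$ be zero. Each $a_l$ is uniformly
distributed when $l\in\{i,j\}$, an event of probability $2/k$. Therefore
$$\mathbb{E}\,(1-g_l(a_l))=\frac2k(1-m_l).$$
Let $m$ be the arithmetic mean of the $m_l$. Then $m^k\geq m_1\cdots m_k$, so $m>\rho_k$. By \eqref{E:rho},
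$$\mathbb{E}\prod_l g_l(a_l)\geq 1-\sum_l\mathbb{E}\,(1-g_l(a_l))=2m-1\geq m^k\geq m_1\cdots m_k.$$
Some outcome is at least as large as the expectation.
\qed

\vskip.125in

For $R\subset\{1,\dots,n\}$, let $w_R\in Q$ be the vector equal to $0$ on $R$ and to $p-1$ off $R$. The main
lemma says that three or more large downsets add up to $w_R$ for a small set $R$.

\begin{lemma}\label{Cover}
Let $k\geq3$, and let $D_1,\dots,D_k\subset Q$ be downsets of densities $\alpha_1,\dots,\alpha_k>0$. Then there
are $u^{(i)}\in D_i$ and a set $R$ such that
$$u^{(1)}+\dots+u^{(k)}=w_R\qquad\text{and}\qquad \rho_k^{k|R|}\geq\alpha_1\cdots\alpha_k.$$
\end{lemma}

\noindent{\it Proof.}
We use induction on $n$, the case $n=0$ being trivial. Let $D_i(a)\subset\{0,\dots,p-1\}^{n-1}$ be the slice of
$D_i$ with last coordinate $a$, and let $\alpha_i(a)$ be its density. Each slice is a downset contained in
$D_i(0)$. Thus $g_i(a)=\alpha_i(a)/\alpha_i(0)$ takes values in $[0,1]$, and its average is
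$m_i=\alpha_i/\alpha_i(0)$.

Suppose that $m_1\cdots m_k>\rho_k^k$. Lemma \ref{One} gives $a_1,\dots,a_k$ with sum $p-1$ and
$$\prod_i\alpha_i(a_i)\geq\prod_i\alpha_i.$$
In particular the slices $D_i(a_i)$ are nonempty. We apply the induction hypothesis to them, append the
coordinates $a_i$, and keep the same set $R$.

Suppose instead that $m_1\cdots m_k\leq\rho_k^k$. We apply the induction hypothesis to the slices $D_i(0)$,
obtaining a set $R'$. We append zeros and take $R=R'\cup\{n\}$. Then
$$\rho_k^{k|R|}\geq\rho_k^k\prod_i\alpha_i(0)\geq\prod_i m_i\alpha_i(0)=\prod_i\alpha_i.$$
\qed

\vskip.125in

For two downsets we use concentration of measure.

\begin{lemma}\label{Two}
Let $D_1,D_2\subset Q$ be downsets of densities $\alpha_1,\alpha_2>0$. Then there are $u\in D_1$, $v\in D_2$ and a
set $R$ such that $u+v=w_R$ and
$$|R|\leq\sqrt{n\log\frac{1}{\alpha_1\alpha_2}}.$$
\end{lemma}

\noindent{\it Proof.}
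Let $\phi$ be the Hamming distance to $D_1$, and let $M$ be its average over $Q$. By the bounded differences
inequality \cite{M}, for $s\geq0$ each of the sets $\{\phi\leq M-s\}$ and $\{\phi\geq M+s\}$ has density at most
$e^{-2s^2/n}$. As $\phi$ vanishes on $D_1$, we get $M\leq\sqrt{(n/2)\log(1/\alpha_1)}$. The set
$w_\emptyset-D_2$ has density $\alpha_2$, so it contains a point at which
$$\phi\leq M+\sqrt{\tfrac n2\log\tfrac1{\alpha_2}}\leq\sqrt{n\log\tfrac1{\alpha_1\alpha_2}}.$$
Thus there are $u\in D_1$ and $v\in D_2$ with $u_i+v_i=p-1$ outside a set $R$ of the stated size. Since $D_1$ and
$D_2$ are downsets, we may replace the coordinates of $u$ and $v$ in $R$ by zero.
\qed

\section{Main result}

\begin{theorem}\label{Main}
Let $k\geq2$, let $A_1,\dots,A_k\subset\F_p^n$ be nonempty, and let $\alpha$ be the geometric mean of their
densities. There is an integer $0\leq r\leq n$ with
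$$r\leq\frac{\log(1/\alpha)}{\log(1/\rho_k)}\quad\text{if }k\geq3,\qquad\qquad
r\leq\sqrt{2n\log(1/\alpha)}\quad\text{if }k=2,$$
such that the set $S=A_1+\dots+A_k$ has the following properties.
\begin{enumerate}
\item[(i)] $S$ contains the support of a nonzero polynomial of degree $(p-1)r$.
\item[(ii)] For every $m$, the space of polynomials of degree at most $m$ supported on $S$ has dimension at least
that of the corresponding space for a subspace of codimension $r$.
\item[(iii)] There is a nonempty set $S'\subset S$ such that $|S'\cap W|\geq p^{-r}|W|$ for every affine subspace
$W$ which meets $S'$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.}
By Lemma \ref{Lead}, each $D(A_i)$ is a downset with the same density as $A_i$. Lemma \ref{Cover} or
Lemma \ref{Two} gives $u^{(i)}\in D(A_i)$ with sum $w_R$, where $r=|R|$ obeys the stated bound. All partial sums
of the $u^{(i)}$ lie in $Q$. Repeated use of Lemma \ref{Lead}(d) therefore shows that
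$$w_R\in D(S).$$
A function $P$ supported on $S$ with $\ell(P)=w_R$ has degree $(p-1)n-|w_R|=(p-1)r$. This is (i).

Since $D(S)$ is a downset, it contains every $u\in Q$ which vanishes on $R$. Let $V$ be the span of the $e_i$ with
$i\notin R$. The functions $b_u$ with $u$ vanishing on $R$ are supported on $V$, and there are $|V|$ of them, so
these $u$ make up $D(V)$. Hence $D(V)\subset D(S)$, and (ii) follows from Lemma \ref{Lead}(b).

For (iii) we take $S'=\supp P$, and recall the usual bound for the weight of a Reed--Muller codeword. If $W$ has
dimension $N$ and meets $S'$, then $P$ restricts to a nonzero function on $W$ of degree at most $(p-1)r$.
Identify $W$ with $\F_p^N$. Then $D(S'\cap W)$ is a downset containing some $u$ with $|u|\geq(p-1)(N-r)$.
By concavity of the logarithm, $a+1\geq p^{a/(p-1)}$ for $0\leq a\leq p-1$. Therefore
$$|S'\cap W|=|D(S'\cap W)|\geq\prod_{i=1}^N(u_i+1)\geq p^{N-r}.$$
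\qed

\vskip.125in

In the rest of the paper we draw two consequences, show that the bounds are sharp, and construct the examples
which defeat the density increment strategy.

\subsection{Small doubling and subspaces}

\begin{corollary}\label{Doubling}
For each prime $p$ there is a constant $C$ with the following property. If $A\subset\F_p^n$ is nonempty and
$|A+A|\leq K|A|$, then there are an affine subspace $W$ with $(2K)^{-C}|A|\leq|W|\leq|A|$, and a nonzero
polynomial on $W$ of degree at most $C\log(2K)$, whose support lies in $A+A+A$.
\end{corollary}

\noindent{\it Proof.}
Theorem \ref{PFR} gives a subspace $H$ with $|H|\leq|A|$ and a point $x$ such that $A'=(A-x)\cap H$ has at least
$(2K)^{-C_p}|A|$ elements. So $|H|\geq(2K)^{-C_p}|A|$, and $A'$ has density at least $(2K)^{-C_p}$ in $H$. We apply
Theorem \ref{Main} to three copies of $A'$ inside $H$, and take $W=3x+H$.
\qed

\vskip.125in

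The next corollary turns the polynomial into a subspace, at the cost of one more summand which no polynomial
of low degree annihilates.

\begin{corollary}\label{Hit}
Let $A\subset\F_p^n$ have density $\alpha>0$, and put
$$m=(p-1)\frac{\log(1/\alpha)}{\log(1/\rho_3)}.$$
Let $B$ be a subset of an affine subspace $W$, and suppose that no nonzero function on $W$ of degree at most $m$
vanishes on $B$. Then $A+A+A+B$ contains a translate of $W$.
\end{corollary}

\noindent{\it Proof.}
Let $P$ be a nonzero polynomial of degree at most $m$ supported on $A+A+A$, and choose $a$ with $P(a)\neq0$. Fix
$t\in a+W$. The function $z\mapsto P(t-z)$ on $W$ has degree at most $m$, and it is nonzero at $z=t-a$. Hence it is
nonzero at some $z\in B$. For this $z$ we have $t-z\in A+A+A$.
\qed

\vskip.125in

Taking $W=\F_p^n$ and $B=(k-3)A$, we see that if $k\geq4$ and $kA\neq\F_p^n$, then $(k-3)A$ lies in the zero set of a
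nonzero polynomial of degree at most $m$. We also see that Conjecture \ref{PB} is equivalent to the following
formally weaker statement. There are constants $j$ and $C$ such that, for every $A$, some affine subspace $W$ of
codimension at most $C\log(2/\alpha)$ carries no nonzero function of degree at most $m$ vanishing on $jA\cap W$.

\subsection{Sharpness}

Let $p=2$, and let $A\subset\F_2^n$ be the Hamming ball of radius $i$ about the origin. Suppose that
$t=n-ki\geq1$. A polynomial supported on $kA$ vanishes at every point with fewer than $t$ zero coordinates.
Expand it in the variables $1+x_j$. By induction on the degree, all its coefficients of degree less than $t$
vanish. So every nonzero polynomial supported on $kA$ has degree at least $t$.

Suppose that $k\geq3$, and write $\rho=\rho_k$. Put $\lambda=\rho^{k-1}/2$. The equation for $\rho$ gives
$1-\lambda=1/(2\rho)$, and \eqref{E:rho} gives $k\lambda<1$. Take $i=\lfloor\lambda(n+1)\rfloor$, which is a mode of the
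binomial distribution with parameters $n$ and $\lambda$. Then $t=(1-k\lambda+o(1))n$ and
$$\frac1{n+1}\leq\binom ni\lambda^i(1-\lambda)^{n-i}=\binom ni2^{-n}\rho^{-t}\leq\alpha\rho^{-t}.$$
Consequently
$$t\geq\frac{\log(1/\alpha)}{\log(1/\rho_k)}-O_k(\log t),$$
and the constant in Theorem \ref{Main} cannot be improved. These are Frankl's examples of $k$-wise
intersecting families \cite{Fr}, after complementation.

For $k=2$, fix $c>0$ and take $i=\lfloor n/2-c\sqrt n\rfloor$. Then $t\geq 2c\sqrt n$, while the central limit
theorem shows that $\alpha$ tends to a positive limit as $n\to\infty$. So the factor $\sqrt n$ is necessary.

\subsection{Sets without density increments}

We call a nonempty set $A\subset\F_p^n$ \emph{$\epsilon$-spread} if
$$|A\cap W|\leq p^{-(1-\epsilon)\codim W}|A|$$
for every affine subspace $W$. Equivalently, the whole space maximizes the density of $A$ on $W$ times
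$p^{-\epsilon\codim W}$.

\begin{theorem}\label{Barrier}
For every prime $p$, every integer $k\geq1$ and every $\epsilon>0$, there are $n$ and an $\epsilon$-spread set
$A\subset\F_p^n$ with $|kA|\leq\epsilon p^n$.
\end{theorem}

We first record two ways of producing spread sets.

\begin{lemma}\label{Spread}
A Cartesian product of $\epsilon$-spread sets is $\epsilon$-spread. If $A$ is $\epsilon$-spread, $\eta\geq0$, and
$A'\subset A$ satisfies $|A'|\geq p^{-\eta}|A|$, then $A'$ is $(\epsilon+\eta)$-spread.
\end{lemma}

\noindent{\it Proof.}
Let $A_1\subset G_1$ and $A_2\subset G_2$ be $\epsilon$-spread, and let $W\subset G_1\times G_2$ be an affine
subspace. If its projection to $G_1$ has codimension $j_1$, then its nonempty fibres have codimension
$j_2=\codim W-j_1$ in $G_2$. Counting fibre by fibre,
$$|(A_1\times A_2)\cap W|\leq p^{-(1-\epsilon)j_1}|A_1|\cdot p^{-(1-\epsilon)j_2}|A_2|.$$
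This proves the first claim. The second is trivial for $\codim W=0$. For $j=\codim W\geq1$ it follows from
$$|A'\cap W|\leq p^{-(1-\epsilon)j}p^{\eta}|A'|\leq p^{-(1-\epsilon-\eta)j}|A'|.$$
\qed

\vskip.125in

\noindent{\it Proof of Theorem \ref{Barrier}.}
Put $\eta=\epsilon/k$. For $0\leq j\leq k$ we construct a vector space $G_j$, a $j\eta$-spread set
$A_j\subset G_j$ containing $0$, and a point $t_j\notin jA_j$. Here the sum of no copies of a set is $\{0\}$. We start
with $A_0=G_0=\F_p$ and $t_0=1$.

Given $G_j$, $A_j$ and $t_j$, choose $N$ so large that
$$\Big(1-\frac1{|A_j|}\Big)^N\leq1-p^{-\eta}.$$
Let $G_{j+1}=G_j^N$ and $t_{j+1}=(t_j,\dots,t_j)$, and let
$$A_{j+1}=\{(x_1,\dots,x_N)\in A_j^N: x_l=0\text{ for some }l\}.$$
This set contains $0$, and its relative density in $A_j^N$ is at least $p^{-\eta}$. By Lemma \ref{Spread} it is
$(j+1)\eta$-spread. Suppose that $t_{j+1}$ is a sum of $j+1$ elements of $A_{j+1}$. The first of them vanishes in
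some block $l$. In that block, the other $j$ summands are elements of $A_j$ with sum $t_j$, which is impossible.
So $t_{j+1}\notin(j+1)A_{j+1}$.

Finally we take $A=A_k^M$. This set is $\epsilon$-spread by Lemma \ref{Spread}, and $kA=(kA_k)^M$ has density at most
$(1-1/|G_k|)^M$. For large $M$ this is at most $\epsilon$.
\qed

\vskip.125in

These sets are not counterexamples to Conjecture \ref{PB}. They are downsets in the given coordinates, so for
$p=2$ Lemma \ref{Cover} places a coordinate subspace of codimension $O(\log(1/\alpha))$ inside $A+A+A$.
What they show is that one may have to pass to a proper subspace even though no subspace offers a density
increment at the rate $p^{\epsilon}$ per unit of codimension.

\end{document}
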